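\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title[Varying deletion probabilities: a short proof]
{A short proof of trace reconstruction with varying deletion probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trace of a string $\x\in\{0,\dots,m-1\}^n$ is the subsequence that remains
after its letters are deleted independently at random. Hartung, Holden, and
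Peres showed that $\exp(O(n^{1/3}))$ traces determine $\x$ with high
probability when the deletion probabilities depend on the position and are
weakly monotone or $2$-periodic. We give one short, self-contained proof for
both cases. It replaces their harmonic measure estimates by a geometric series
and the maximum modulus principle in the unit disk. We then obtain their second
theorem, on unknown deletion probabilities depending on the letter, by a
coupling.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\ge1$ and $m\ge2$, and write $[m]=\{0,\dots,m-1\}$. A deletion
channel takes a string $\x=(x_0,\dots,x_{n-1})\in[m]^n$, decides independently
for each position whether to retain it, and outputs the retained letters in
their original order. The output $\wt{\mathbf X}=(\wt X_0,\wt X_1,\dots)$ is
called a trace. We consider two channels.
\begin{itemize}
\item Case (I): position $k$ is retained with a known probability $p_k$.
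\item Case (II): a position carrying the letter $\zeta$ is retained with a
probability $p_\zeta$, which need not be known.
\end{itemize}
How many independent traces does it take to recover an arbitrary $\x$ with
probability at least $1-\eps$?

For a constant retention probability, De, O'Donnell, and Servedio \cite{DOS} and
Nazarov and Peres \cite{NP} obtained the upper bound $\exp(O(n^{1/3}))$. Chase
\cite{Chase} lowered it to $\exp(\wt O(n^{1/5}))$, and Burudgunte, Valiant, and
Wang \cite{BVW} recently proved a quasipolynomial bound. Cheraghchi, Downs,
Ribeiro, and Veliche \cite{CDRV} extended the method of \cite{DOS,NP} to a large
class of channels which treat all positions alike. The bound
$\exp(O(n^{1/3}))$ in Cases (I) and (II), under the assumptions below, is due to
Hartung, Holden, and Peres \cite{HHP}. In Case (I) theirs is the only earlier
proof that we know. The purpose of this note is to prove their theorems more
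simply.

\subsection{Main result}
Throughout, $\eps\in(0,1)$ and $\delta\in(0,1]$ are given, and \emph{all
retention probabilities lie in $[\delta,1]$}. In Case (I) we make one of two
further assumptions.
\begin{itemize}
\item[(i)] (weak monotonicity) $p_\ell\ge p_k/2+\delta$ whenever
$0\le\ell<k<n$.
\item[(ii)] (periodicity) $p_k$ depends only on the parity of $k$.
\end{itemize}
These include the two settings of \cite{HHP}. For (ii), take $\delta$ to be the
smaller of the two retention probabilities.

\begin{theorem}[\cite{HHP}]\label{thm:position}
There is a constant $C=C(\eps,m,\delta)$ such that in Case (I), under
Assumption (i) or (ii), $\lceil\exp(Cn^{1/3})\rceil$ independent traces suffice
to recover any $\x\in[m]^n$ with probability at least $1-\eps$.
\end{theorem}

The proof gives $C=\log(m/\eps)+O(\delta^{-2}\log(2/\delta))$ under either
assumption. In Case (II) the lower bound $\delta$ is all that is needed.

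\begin{theorem}[\cite{HHP}]\label{thm:letter}
There is a constant $C=C(\eps,m,\delta)$ such that in Case (II),
$\lceil\exp(Cn^{1/3})\rceil$ independent traces suffice to recover any
$\x\in[m]^n$ with probability at least $1-\eps$, without knowledge of the
probabilities $p_\zeta$.
\end{theorem}

As in \cite{DOS,NP,HHP}, the main task is to show that a certain polynomial
$\Psi$ is not too small somewhere on a short arc. In \cite{HHP} this is done by
estimating harmonic measure and a singular integral on the boundary of a domain
built from a rectangle and a disk, with a separate lemma for the periodic case.
Our observation is that, under either assumption, $u^2\Psi(u)$ is \emph{bounded
independently of $n$ on one explicit circle}. It then suffices to multiply
rotated copies of this function and apply the maximum modulus principle.

We take the rotation argument from \cite[Section 3]{NP}, where it is applied to
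a function bounded by $n$ and therefore loses a logarithm in the exponent.
Working on an internally tangent curve, and damping the growth at the boundary
by a vanishing factor, are familiar devices in the study of Littlewood
polynomials; see Borwein and Erd\'elyi \cite{BE}, Borwein, Erd\'elyi, and K\'os
\cite{BEK}, and, for the tangent circle, also \cite{DOS}. From \cite{HHP} we
keep the polynomial identity, the evaluation of $\Psi$ at a point where all but
its first one or two terms vanish, and, in Case (II), the moment estimator and
the second deletion channel. Each of these steps is proved below.

\medskip
\noindent{\bf Outline of the paper:} Section \ref{sec:prep} introduces $\Psi$
and bounds it from below. Section \ref{sec:position} deduces that distinct
strings have well separated single letter statistics, which gives Theorem
\ref{thm:position}. Section \ref{sec:letter} reduces Theorem \ref{thm:letter}
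to the case of a constant retention probability.

\section{Preparatory lemmas}\label{sec:prep}

In this section we work in Case (I), assume (i) or (ii), and put
\[
h=\delta^2/20.
\]

\subsection{The generating polynomial}
For $\mathbf a\in\{-1,0,1\}^n$ and $u\in\C$ let
\begin{equation}\label{eq:Psi}
\Psi(u)=\sum_{k=0}^{n-1}a_kp_k\prod_{\ell=0}^{k-1}(1-p_\ell u).
\end{equation}
The variable $w$ of \cite{HHP} is $1-u$. By convention, the event
$\{\wt X_j=\zeta\}$ does not occur if the trace has at most $j$ letters.

\begin{lemma}\label{lem:identity}
Let $\wt{\mathbf X},\wt{\mathbf Y}$ be traces of $\x,\y\in[m]^n$. Fix
$\zeta\in[m]$ and set
\[
a_k=\mathbf 1_{\{x_k=\zeta\}}-\mathbf 1_{\{y_k=\zeta\}},\qquad
b_j=\P[\wt X_j=\zeta]-\P[\wt Y_j=\zeta].
\]
Then $\sum_{j=0}^{n-1}b_j(1-u)^j=\Psi(u)$.
\end{lemma}

\begin{proof}
Let $S_k$ count the retained positions before $k$. Position $k$ of the input
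becomes position $j$ of the trace exactly when it is retained and $S_k=j$.
Hence $b_j=\sum_k a_kp_k\,\P[S_k=j]$. Multiply by $(1-u)^j$, sum over $j$, and
use $\E[(1-u)^{S_k}]=\prod_{\ell<k}(1-p_\ell u)$.
\end{proof}

\subsection{Choice of a base point}
For $p>0$, the disk $|1-pu|<1$ is described by $2\Re(1/u)>p$. We look for a
point $u=1/\tau$ at which $\Psi$ is not small, and at which this inequality
holds in an averaged form for each pair of consecutive factors in
\eqref{eq:Psi}. This is the only step that uses (i) or (ii).

\begin{lemma}\label{lem:base}
If $a_0=1$, there is $\tau\in[\delta,1]$ such that $|\Psi(1/\tau)|\ge h$ and
\begin{equation}\label{eq:pair}
p_\ell(2\tau-p_\ell)+p_{\ell+1}(2\tau-p_{\ell+1})\ge4h
\qquad\text{for }0\le\ell\le n-2.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Psi(1/p_0)=p_0\ge h$, we may take $\tau=p_0$ whenever this choice
satisfies \eqref{eq:pair}. It does so vacuously if $n=1$. It also does so under
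(i), because then $p_\ell(2p_0-p_\ell)\ge\delta^2$ for every $\ell$.

Under (ii), write $p=p_0$ and $r=p_1$. If $r\le7p/3$, then $\tau=p$ works
again, as the left side of \eqref{eq:pair} equals
$2p^2-(r-p)^2\ge2p^2/9\ge4h$. If $r>7p/3$, take $\tau=r$. The left side of
\eqref{eq:pair} is then at least $r^2\ge4h$, and
\[
\Psi(1/r)=p+a_1(r-p)\in\{p,\ r,\ 2p-r\}
\]
has absolute value at least $p/3\ge h$.
\end{proof}

\subsection{A lower bound near the origin}

\begin{lemma}\label{lem:arc}
If $a_0=1$, then for every integer $L\ge1$ there is $u\in\C$ with
\[
|u|\le\frac{\pi}{hL},\qquad 0\le\Re u\le|u|^2,\qquad |u^2\Psi(u)|\ge h^{3L}.
\]
\end{lemma}

\begin{proof}
With $\tau$ from Lemma \ref{lem:base}, define
\[
u=u(z)=\frac{1-z}{\tau-(\tau-h)z},\qquad g(z)=u^2\Psi(u).
\]
For $|z|\le1$ the denominator has modulus at least $h$. Thus $g$ is holomorphic
in a neighborhood of the closed unit disk, and $|u|\le|1-z|/h$ on that disk.
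Also $|g(0)|=\tau^{-2}|\Psi(1/\tau)|\ge h$.

We claim that $|g|\le h^{-2}$ on the unit circle. Since $g(1)=0$, let $|z|=1$
and $z\ne1$. Then $1/u=\tau+hz/(1-z)$ has real part $\tau-h/2\ge\delta/2$.
Hence $|u|\le2/\delta$ and
\begin{equation}\label{eq:circle}
2\Re u=(2\tau-h)|u|^2 .
\end{equation}
It follows that $|1-pu|^2=1-p(2\tau-h-p)|u|^2$ for all real $p$. By
\eqref{eq:pair},
\[
|1-p_\ell u|\,|1-p_{\ell+1}u|
\le\frac{|1-p_\ell u|^2+|1-p_{\ell+1}u|^2}{2}
\le1-\frac{4h-2h}{2}\,|u|^2=1-h|u|^2 .
\]
So the terms $k=2j$ and $k=2j+1$ of \eqref{eq:Psi} have modulus at most
$(1-h|u|^2)^j$ and $(1+|u|)(1-h|u|^2)^j$, respectively. As $0<h|u|^2\le1/5$,
we can sum the geometric series:
\[
|g(z)|\le|u|^2\cdot\frac{2+|u|}{h|u|^2}\le\frac{4}{\delta h}\le h^{-2}.
\]
This proves the claim.

Now let $\gamma=\{e^{i\theta}:|\theta|\le\pi/L\}$. For every $z$ on the unit
circle, at least one of the points $e^{2\pi ij/L}z$, $0\le j<L$, lies in
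$\gamma$. The maximum modulus principle therefore gives
\[
h^L\le|g(0)|^L\le\max_{|z|=1}\,\prod_{j=0}^{L-1}\bigl|g(e^{2\pi ij/L}z)\bigr|
\le h^{-2(L-1)}\max_\gamma|g| .
\]
Hence $|g(z)|\ge h^{3L}$ for some $z\in\gamma$. The point $u=u(z)$ satisfies
$|u|\le|1-z|/h\le\pi/(hL)$, and $0\le\Re u\le|u|^2$ by \eqref{eq:circle}.
\end{proof}

\section{Proof of main result: Dependence on the position}\label{sec:position}

\begin{proof}[Proof of Theorem \ref{thm:position}]
Let $\x\ne\y$, let $d$ be the first position at which they differ, and apply
Lemma \ref{lem:identity} with $\zeta=x_d$. Then $a_k=0$ for $k<d$ and $a_d=1$,
so
\begin{equation}\label{eq:factor}
\sum_{j=0}^{n-1}b_j(1-u)^j=\Psi_d(u)\prod_{\ell<d}(1-p_\ell u),
\end{equation}
where $\Psi_d$ is the polynomial \eqref{eq:Psi} for the sequences
$(a_k)_{k\ge d}$ and $(p_k)_{k\ge d}$. The latter still satisfies (i) or (ii).
Take $L=\lceil7n^{1/3}/h\rceil$, and let $u$ be the point that Lemma
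\ref{lem:arc} provides for $\Psi_d$. Then $|u|\le\frac12n^{-1/3}$.

For $p\in[0,1]$, the number $|1-pu|^2=1-2p\Re u+p^2|u|^2$ lies between
$1-|u|^2$ and $1+|u|^2$, because $0\le\Re u\le|u|^2$. Since $|u|\le1/2$, we get
\[
e^{-|u|^2}\le|1-pu|\le e^{|u|^2}.
\]
Using the upper bound (with $p=1$) on the left side of \eqref{eq:factor} and
the lower bound on the right side, we obtain
\[
h^{3L}\le|\Psi_d(u)|\le e^{2n|u|^2}\sum_{j=0}^{n-1}|b_j|
\le ne^{n^{1/3}}\max_j|b_j| .
\]
Thus any two distinct strings satisfy
\begin{equation}\label{eq:gap}
\max_{j\in[n],\,\zeta\in[m]}\bigl|\P[\wt X_j=\zeta]-\P[\wt Y_j=\zeta]\bigr|
\ge\Delta:=\frac1n\,h^{3L}e^{-n^{1/3}}.
\end{equation}

Given $T$ traces of $\x$, let $f_{j,\zeta}$ be the fraction of them having the
letter $\zeta$ in position $j$. Output a string $\y$ minimizing
$\max_{j,\zeta}|f_{j,\zeta}-\P[\wt Y_j=\zeta]|$. Each $f_{j,\zeta}$ has
variance at most $1/(4T)$. By Chebyshev's inequality, with probability at least
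$1-mn/(T\Delta^2)$ all $mn$ of these fractions differ from their means by less
than $\Delta/2$. On this event the output is $\x$, by \eqref{eq:gap}. So
$T\ge mn/(\eps\Delta^2)$ traces suffice. Since $L\le8n^{1/3}/h$ and
$\log n\le3n^{1/3}$, the theorem holds for all $n\ge1$ with
\[
C=\log(m/\eps)+11+48h^{-1}\log(1/h).\qedhere
\]
\end{proof}

\section{Proof of main result: Dependence on the letter}\label{sec:letter}

Following \cite{HHP}, we estimate the probabilities $p_\zeta$ and then delete
further letters to make the retention probability almost constant. There the
remaining error is tracked through the coefficients of a polynomial. Here we
make it so small that, with high probability, it changes none of the traces
used for reconstruction.

\begin{lemma}\label{lem:estimate}
Let $\eta\in(0,1)$. From $T_1=\lceil40mn^6/(\eps\delta^2\eta^2)\rceil$ traces
in Case (II) one can compute numbers $\wh p_\zeta\in[\delta,1]$ such that, with
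probability at least $1-\eps/3$,
\begin{equation}\label{eq:good}
|\wh p_\zeta-p_\zeta|\le\eta\quad\text{for every letter $\zeta$ occurring in $\x$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta$, let $N$ be the number of times it occurs in a trace, and let
$\wh\mu,\wh\nu$ be the sample means of $N,N^2$. Define $\wh p_\zeta$ as the
point of $[\delta,1]$ nearest to $1+\wh\mu-\wh\nu/\wh\mu$, or as $1$ if
$\wh\mu=0$.

Suppose that $\zeta$ occurs in $\x$. Then $N$ is binomial with between $1$ and
$n$ trials and success probability $p_\zeta$. Its moments $\mu=\E N$ and
$\nu=\E N^2$ therefore satisfy
\[
p_\zeta=1+\mu-\nu/\mu,\qquad\mu\ge\delta,\qquad\nu\le n\mu .
\]
Put $\alpha=\delta\eta/(5n)$. Both $N$ and $N^2$ have variance at most $n^4/4$.
By Chebyshev's inequality, $|\wh\mu-\mu|\le\alpha$ and $|\wh\nu-\nu|\le\alpha$
outside an event of probability at most $n^4/(2T_1\alpha^2)\le\eps/(3m)$. When
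both bounds hold, $\wh\mu\ge\delta/2$ and
\[
|\wh p_\zeta-p_\zeta|
\le|\wh\mu-\mu|+\frac{|\wh\nu-\nu|+(\nu/\mu)\,|\wh\mu-\mu|}{\wh\mu}
\le\alpha+\frac{2(1+n)\alpha}{\delta}\le\eta .
\]
A union bound over the letters finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:letter}]
The channel with constant retention probability $\delta$ satisfies (ii). By
Theorem \ref{thm:position}, it has a reconstruction procedure that uses
$T_0=\lceil\exp(C_0n^{1/3})\rceil$ traces and fails with probability at most
$\eps/3$, where $C_0=C_0(\eps,m,\delta)$.

Compute the estimates of Lemma \ref{lem:estimate} with $\eta=\eps/(3nT_0)$.
Then take $T_0$ fresh traces, keep each occurrence of each letter $\zeta$ in
them independently with probability $\delta/\wh p_\zeta$, and run that
procedure on the resulting strings.

Condition on estimates satisfying \eqref{eq:good}. The resulting strings arise
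from $\x$ through $nT_0$ independent decisions to retain or delete. Each
decision retains with a probability of the form $\delta p_\zeta/\wh p_\zeta$,
and
\[
\Bigl|\frac{\delta p_\zeta}{\wh p_\zeta}-\delta\Bigr|
=\frac{\delta}{\wh p_\zeta}\,|p_\zeta-\wh p_\zeta|\le\eta .
\]
We can thus couple these decisions with independent ones that retain with
probability exactly $\delta$, so that all of them agree except with probability
at most $nT_0\eta=\eps/3$. The estimation, the coupling, and the procedure each
fail with probability at most $\eps/3$, so we recover $\x$ with probability at
least $1-\eps$. The number of traces used is
\begin{equation}\label{eq:total}
T_0+T_1=T_0+\bigl\lceil360\,mn^8T_0^2/(\eps^3\delta^2)\bigr\rceil,
\end{equation}
which is at most $\exp(Cn^{1/3})$ for a suitable $C=C(\eps,m,\delta)$.
\end{proof}

\begin{remark}
This reduction accepts any procedure for a constant retention probability. The
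main theorem of \cite{BVW} states that, for an absolute constant $c$ and $n>1$,
a binary string can be recovered with probability at least $2/3$ from
$\exp(p^{-7/3}(\log_2n)^c)$ traces with retention probability $p$. Apply it
with $p=\delta$ to the indicator string of each letter, and take majority votes
over $O(\log(m/\eps))$ repetitions. This gives a quasipolynomial $T_0$, so by
\eqref{eq:total} quasipolynomially many traces suffice in Case (II) as well.
\end{remark}

\end{document}
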